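\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\sh}{\mathtt{s}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Arbitrary clusters of highly dense small inclusions]{Elastic fields generated by arbitrary clusters of highly dense small inclusions, and extraction of the mass density from one type of waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

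\begin{document}

\begin{abstract}
We study the scattering of time-harmonic elastic waves by $M$ inclusions of size $a$, mass density of order $a^{-2}$ and minimum distance $d$, injected in a medium of bounded variable density. We show that a Foldy--Lax system with self-interaction approximates the farfield, in the mean over frequencies and directions, with error $O(Ma^2(d^{-2}+|\log a|))$. No condition is imposed on the number, the positions or the shapes of the inclusions, the resonances are not excluded, and the bound is sharp. At a given frequency, at distance $a^h$ from a resonance, we obtain a uniform expansion when $a^{1-h}M^{2/3}/d$ is small or $a^{1-h}/d^3$ is bounded. We extend it through the resonance when no resonant eigenfunction has zero mean. A counterexample shows that neither condition can be relaxed by any power of $a$. As an application, we reconstruct the background density, with a H\"older rate, from the backscattering of one pressure wave or one shear wave, at one frequency, by pairs of inclusions.
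\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction}
Recovering the parameters of a medium from remote measurements is severely unstable. Imaging with contrast agents gets around this by placing small resonators inside the medium. The change they produce in the farfield carries the values of the interior field at their locations, see \cite{DGS} for acoustics. The method rests on an expansion of the field in the presence of the resonators, and it can be used only where that expansion is valid.

For elastic waves, and $M$ inclusions of size $a$, density of order $a^{-2}$ and minimum distance $d$, such an expansion was given by Challa, Gangadaraiah and Sini \cite[Theorem 1.1]{CGS}. They take a $C^1$ background density and a frequency at distance $a^h$ from a resonance, $0<h<1$. Under the condition $(M-1)a/d<a^h$, they obtain a Born approximation with error $O(Ma+M^2a^{2-2h}/d)$.

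In \cite{CGS2} the same authors include multiple scattering in a constant background. They take $M=O(a^{-s})$, $d\sim a^{s/3}$ and $s/2\le h\le 1-s$, and a cluster smaller than the wavelength. Diao, Sini and Tang \cite{DST} homogenize a periodic cluster with $s=1-h$, $1/3<h<1$, in a variable background, on the side of the resonance where the effective density is lowered. For scalar waves we refer to \cite{AGS,ACCS,AS}. Fixed elastic resonators with contrast in both stiffness and density, which form a different model, are studied in \cite{Gao,LS}.

The natural question is whether a point-interaction approximation holds for every cluster and every frequency. We answer it as follows.
\begin{enumerate}
\item It holds uniformly in a range that contains those of \cite{CGS,CGS2} and reaches the resonance itself, with a smaller error (Theorem \ref{thm-uniform}).
\item It holds in the mean over the frequency for \emph{every} cluster, with an explicit error (Theorem \ref{thm-mean}).
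\item This error is sharp, and the uniform statement fails just outside the range in (1) (Theorem \ref{thm-sharp}).
\end{enumerate}
We also find that the farfield formulas of \cite{CGS} need a correction, which affects the reconstruction scheme proposed there (Remark \ref{rem-correction}). We give another scheme and prove its convergence (Theorem \ref{thm-inverse}). It works with pressure waves alone, and also with shear waves alone, a case left open in \cite[Appendix A]{CGS}.

Several of the ideas used have earlier sources. The apriori estimates behind Theorem \ref{thm-mean} are forms of Kato's smoothness estimate \cite{Kato} and of Kolmogorov's inequality \cite{Duren}. That trapping is harmless at most frequencies was shown, for high-frequency scattering, in \cite{LSW}. Our unique continuation argument uses H\"ahner's shifted Fourier series \cite{Hahner}. The interaction between close inclusions was used for imaging, in scalar models, in \cite{AACKS,GS}.

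\subsection{The Mathematical Model}
The Lam\'e parameters are constants with $\mu>0$ and $3\lambda+2\mu>0$, and $\Delta^e:=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$. The background density $\rho_0\in L^\infty(\mathbb R^3)$ has a positive lower bound and equals a constant $\tilde\rho_0$ outside a bounded domain $\Omega$. The inclusions
\[
D_j=z_j+aB_j\subset\Omega,\qquad j=1,\dots,M,
\]
are pairwise disjoint, where the $B_j$ are arbitrary open sets with $0\in B_j\subset\{|\xi|<2\}$. The density $\rho$ equals $c_ja^{-2}$ in $D_j$ and $\rho_0$ elsewhere, with $0<c_-\le c_j\le c_+$. We set
\[
d:=\min\{1,\ \min_{j\ne k}|z_j-z_k|\}.
\]
The frequency $\omega$ lies in a compact interval $\cI\subset(0,\infty)$.

Unless stated otherwise, constants depend only on $\lambda,\mu,\rho_0,\Omega,c_\pm,\cI$, and $a$ is small in terms of these. In particular they do not depend on $M$, $z_j$ or $B_j$. We put $\ell_a:=|\log a|$. If $\rho_0$ is Lipschitz near a fixed compact set containing the inclusions, one may take $\ell_a:=1$, with constants depending also on that set.

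Let $\kappa_\pp=\omega\sqrt{\tilde\rho_0/(\lambda+2\mu)}$ and $\kappa_\sh=\omega\sqrt{\tilde\rho_0/\mu}$. To treat all polarizations together, we use the matrix incident field
\[
U^i(x,\theta):=e^{\ii\kappa_\pp\theta\cdot x}\,\theta\theta^\top+e^{\ii\kappa_\sh\theta\cdot x}\,(I-\theta\theta^\top),\qquad\theta\in\Sp .
\]
Thus $U^ib$ is a pressure wave if $b=\theta$ and a shear wave if $b\perp\theta$. The total field $U^t=U^i+U^s\in H^2_{loc}$ solves
\begin{equation}\label{problem}
\Delta^eU^t+\omega^2\rho\,U^t=0\quad\text{in }\mathbb R^3,
\end{equation}
and $U^s$ satisfies the Kupradze radiation conditions \cite{Kup}. Then
\[
U^s(x,\theta)=\frac{e^{\ii\kappa_\pp|x|}}{|x|}U^\infty_\pp(\hat x,\theta)+\frac{e^{\ii\kappa_\sh|x|}}{|x|}U^\infty_\sh(\hat x,\theta)+O(|x|^{-2}).
\]
The farfield is $U^\infty:=U^\infty_\pp+U^\infty_\sh$, and $U^\infty_\pp=\hat x\hat x^\top U^\infty$. We write $V^t,V^s,V^\infty$ for the same fields without the inclusions.

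Let $G$ and $\Gamma^\omega$ be the outgoing Green's matrices of $-\Delta^e-\omega^2\rho_0$ and $-\Delta^e-\omega^2\tilde\rho_0$. The Kelvin matrix is
\[
\Gamma^0(x,y)=\frac{\gamma_1I}{4\pi|x-y|}+\frac{\gamma_2\,(x-y)(x-y)^\top}{4\pi|x-y|^3},\qquad\gamma_{1,2}=\frac12\Big(\frac1\mu\pm\frac1{\lambda+2\mu}\Big)>0 .
\]
The regular part $R:=G-\Gamma^0$ is continuous, see Lemma \ref{lem-Green}. Finally, we set
\[
\Pi(\hat x):=\frac{\hat x\hat x^\top}{4\pi(\lambda+2\mu)}+\frac{I-\hat x\hat x^\top}{4\pi\mu}.
\]
The dot product is bilinear, and $\langle\cdot,\cdot\rangle$ denotes Hermitian products, linear in the first argument.

\subsection{Statement of the results}
Let $N_j$ be the Navier operator on $L^2(B_j)^3$, that is, the positive compact operator with kernel $\Gamma^0$. Its distinct eigenvalues $\lambda_{n,j}$ give the resonances $\omega_{n,j}:=(c_j\lambda_{n,j})^{-1/2}$. Let $J_j:\mathbb C^3\to L^2(B_j)^3$ be the inclusion of the constants, so that $J_j^*f=\int_{B_j}f$. With $\tau_j:=1/(c_j\omega^2)$, the scattering coefficient of $D_j$ is the real symmetric matrix
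\begin{equation}\label{def-T}
T_j:=aJ_j^*(\tau_j-N_j)^{-1}J_j=a\sum_n\frac{c_j\,\omega^2\omega_{n,j}^2}{\omega_{n,j}^2-\omega^2}\,E_{n,j}.
\end{equation}
Here $E_{n,j}=\sum_e\int_{B_j}e\otimes\int_{B_j}e$, where $e$ runs over a real orthonormal basis of the eigenspace.

Let $\cG$ be the $3M\times3M$ matrix with blocks $\cG_{jk}=G(z_j,z_k)$ for $j\ne k$, and $\cG_{jj}=R(z_j,z_j)$. The Foldy--Lax system for the $3\times3$ matrices $Q_j(\theta)$ is
\begin{equation}\label{FL}
Q_j=T_j\Big(V^t(z_j,\theta)+\sum_{k=1}^M\cG_{jk}Q_k\Big),\qquad j=1,\dots,M.
\end{equation}
The matrix $S_j:=(I-\ii T_j)^{-1}T_j$ is meromorphic in $\omega$ and has norm at most $1$ for real $\omega$, so it extends continuously across the resonances. Off the resonances, \eqref{FL} is equivalent to
\begin{equation}\label{FL2}
Q_j=S_j\Big(V^t(z_j,\theta)+\sum_{k=1}^M\cG_{jk}Q_k-\ii Q_j\Big),
\end{equation}
and at a resonance we take \eqref{FL2} as its meaning. The Foldy--Lax fields are
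\begin{equation}\label{FL-fields}
U^s_\FL:=V^s+\sum_{j=1}^MG(x,z_j)Q_j,\qquad U^\infty_\FL:=V^\infty+\Pi(\hat x)\sum_{j=1}^MV^t(z_j,-\hat x)^\top Q_j .
\end{equation}

We measure the strength of the inclusions by
\[
t:=a\max_j\|Y_j\|\in(0,\infty],\qquad Y_j:=(\tau_j-N_j-\ii aJ_jJ_j^*)^{-1}.
\]
An eigenvalue of a Navier operator is called \emph{bright} if none of its eigenfunctions has zero mean.

\begin{lemma}\label{lem-t}
Let $\delta_j:=\operatorname{dist}(\tau_j,\operatorname{spec}N_j)$ and $\delta:=\min_j\delta_j$.
\begin{enumerate}
\item We have $(a+\delta_j)^{-1}\lesssim\|Y_j\|\lesssim\delta_j^{-1}+a\delta_j^{-2}$. Hence $t\gtrsim a$, and $t\sim a^{1-h}$ if $\delta\sim a^h$ with $0\le h\le1$.
\item Suppose that the $B_j$ are congruent to a fixed set $B$, and that the $\tau_j$ are close to a bright eigenvalue of $B$. Then $t\sim a/(a+\delta)$ for all $\delta\ge0$, with constants depending on $B$ and the eigenvalue.
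\item The largest eigenvalue of a ball is bright.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm-uniform}
The problem \eqref{problem} and the system \eqref{FL2} are uniquely solvable for every cluster and every $\omega\in\cI$. There is $\varepsilon_0>0$ with the following property. Let $K>0$ be arbitrary, and assume that
\[
\text{\rm(A)}\quad t\,M^{2/3}\le\varepsilon_0\,d\qquad\text{or}\qquad\text{\rm(B)}\quad t\le K\,d^3 .
\]
Then, uniformly for $\hat x,\theta\in\Sp$ and for $x$ in a compact set disjoint from $\overline\Omega$,
\begin{equation}\label{uniform}
|U^s-U^s_\FL|+|U^\infty-U^\infty_\FL|\le C\,\mathcal E,\qquad\mathcal E:=Mta\Big(1+t\ell_a+\frac{tM^{1/3}}{d^2}\Big).
\end{equation}
The constant $C$ and the smallness of $a$ depend also on $K$ and on the compact set. Under {\rm(A)}, the Born approximation, in which $Q_j$ is replaced by $T_jV^t(z_j,\theta)$ in \eqref{FL-fields}, has error $O(M^{5/3}t^2/d)$.
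\end{theorem}

Let us compare this with the earlier results.
\begin{enumerate}
\item The hypothesis of \cite{CGS} is that $t(M-1)/d$ is small; the perturbation argument there requires a small constant. It implies (A). For a fixed shape, keeping only the resonant term of \eqref{def-T} costs $O(Ma)$. We therefore recover the expansion of $U^s$ in \cite{CGS} under a weaker condition, with $M^{5/3}$ in place of $M^2$.
\item Under (B) we have $\mathcal E\lesssim Mta(1+t\ell_a)$, since $M\lesssim d^{-3}$. The range of \cite{CGS2} lies in (B). The error obtained there is $a^{1-s+\min\{0,\,1-2h-s/2\}}$, while \eqref{uniform} gives $a^{2-h-s}$. We need no periodicity, no sign of $T_j$ and no smallness of $K$.
\item The theorem covers $h=1$ for all shapes. For a bright resonance it covers all $h>1$ and the resonance itself. In these cases $t\sim1$, so (B) means that $d$ is bounded below, and the error is $O(a\ell_a)$.
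\end{enumerate}

The second theorem has no hypothesis on the cluster or on the resonances.

\begin{theorem}\label{thm-mean}
For every $M$ and every cluster,
\begin{equation}\label{mean}
\int_{\cI}\|U^\infty-U^\infty_\FL\|_{L^1(\Sp\times\Sp)}\,d\omega\le C\,\mathcal M,\qquad\mathcal M:=Ma^2\Big(\frac1{d^2}+|\log a|\Big).
\end{equation}
Moreover, let $0<\eta<1$. Then $|U^\infty-U^\infty_\FL|\le\eta$ for all $\hat x,\theta\in\Sp$, except for $\omega$ in a subset of $\cI$ of measure at most $C\eta^{-1}|\log a|^4\mathcal M$.
\end{theorem}

For identical inclusions, (A) can fail only within a distance of order $aM^{2/3}/d$ from the resonances. The quotient of $\mathcal M$ by this width is $O(a/d^2+a|\log a|)$. So the approximation is accurate at most frequencies of these bands as soon as $d\gg\sqrt a$. When $M\sim d^{-3}$, the bound $\mathcal M$ tends to zero for $M\ll a^{-6/5}$, whereas (A) and (B) force $M=O(a^{-1})$.

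\begin{theorem}\label{thm-sharp}
Let $\rho_0$ be constant and $0\in\Omega$. Let $\omega_1$ be the first resonance of the unit ball for some $c\in(c_-,c_+)$, and assume that $\omega_1$ is interior to $\cI$. For small $a$, there are clusters with the following properties, in which every $B_j$ is a translate of the unit ball.
\begin{enumerate}
\item $M=1$ and the left side of \eqref{mean} is $\gtrsim a^2|\log a|$. Also, for each $\omega$ near $\omega_1$, there is one with $M=1$ and $\sup|U^\infty-U^\infty_\FL|\gtrsim ta$.
\item Let $M$ be a fixed even number, and let $r=r(a)\to0$ with $r\ge\sqrt a$. Then $d\sim r$ and the left side of \eqref{mean} is $\gtrsim Ma^2/d^2$, with a constant independent of $M$.
\item Let $0<h<1$ and $0<\epsilon<1-h$. At some frequency with $\omega_1^2-\omega^2\sim a^h$,
\[
tM^{2/3}\sim d,\qquad t\sim a^{-\epsilon}d^3,\qquad\mathcal E\sim a,\qquad\text{and yet}\qquad\sup_{\hat x,\theta}|U^\infty-U^\infty_\FL|\gtrsim1 .
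\]
\end{enumerate}
\end{theorem}

Thus $\varepsilon_0$ cannot be taken arbitrarily large, $K$ cannot be replaced by any negative power of $a$, and the exceptional frequencies in Theorem \ref{thm-mean} do occur. These examples use the fact that $z_j$ may be any point of $D_j$, as it may in \cite{CGS}. They do not exclude better bounds for symmetric inclusions with $z_j$ at the centre.

\begin{remark}\label{rem-correction}
Write $V^{t,\pp}(y,\theta):=V^t(y,\theta)\theta$. By \eqref{reciprocity} below, for any vector $U$,
\[
4\pi(\lambda+2\mu)\,G^\infty_\pp(\hat x,y)\,U=-\big(V^{t,\pp}(y,-\hat x)\cdot U\big)\,\hat x .
\]
In \cite[Lemma 5.2]{CGS} the right side is $(U\cdot\hat x)V^{t,\pp}(y,-\hat x)$, which differs by a transposition and a sign. That form cannot hold in general, since a $\pp$-farfield is parallel to $\hat x$. The farfield expansions of \cite{CGS} should therefore be read as in \eqref{FL-fields}.

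After this correction, the $\pp$-backscattering of one ball gives, to leading order, only the scalar $v\cdot v$, where $v=V^{t,\pp}(\cdot,\theta)$. It does not give the vector $v$. No local formula recovers the density from $v\cdot v$. Indeed, the waves $e_1e^{\ii x_1}$ and $e_2e^{\ii x_1}$ have the same square, and they correspond to $\omega^2\rho_0=\lambda+2\mu$ and $\omega^2\rho_0=\mu$.
\end{remark}

\subsection{An application: Reconstruction of the mass density using pairs of inclusions}\label{sec-application}
The missing components of $v$ can be read from the interaction of two inclusions. Assume that $\rho_0$ is Lipschitz in an open set $\Omega'\Subset\Omega$. We use identical inclusions, with coefficient $T$, and one frequency, such that
\begin{equation}\label{hyp-T}
t\ll1\qquad\text{and}\qquad\|T^{-1}\|\lesssim1/t .
\end{equation}
By \eqref{def-T} and Lemma \ref{lem-t}, this holds for balls when $|\omega^2-\omega_1^2|\sim a^h$, $0<h<1$. It also holds for any fixed shape at a fixed frequency below its first resonance.

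\medskip
\noindent\textbf{Measurements.} Fix $\theta\in\Sp$ and a real unit vector $b$, with $b=\theta$ (pressure) or $b\perp\theta$ (shear). We measure the number
\[
\mathsf m:=\frac{b\cdot(U^\infty-V^\infty)(-\theta,\theta)\,b}{b\cdot\Pi(\theta)b}.
\]
We write $\mathsf m(z)$ if the medium contains just one inclusion, at $z$, and $\mathsf m(z,z')$ if it contains just two. Put $r:=\sqrt t$. For $z\in\Omega'$ we record $\mathsf m(z)$, $\mathsf m(z+re)$ and $\mathsf m(z,z+re)$, for the six directions $e=e_i$ and $e=(e_i+e_k)/\sqrt2$, $i<k$. The data may contain a measurable error of size at most $\eta$. We set $\varepsilon:=t^{1/2}+\eta\,t^{-3/2}$.

\medskip
\noindent\textbf{Reconstruction scheme.}
\begin{enumerate}
\item[\textbf{Step 1}] Find the symmetric matrix $\mathsf K(z)$ such that, for the six directions,
\[
e\cdot\mathsf K(z)e=2\pi r\,\big[\mathsf m(z,z+re)-\mathsf m(z)-\mathsf m(z+re)\big].
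\]
\item[\textbf{Step 2}] Set $Z:=\gamma_2^{-1}\,T^{-1}\big(\mathsf K-\frac{\gamma_1\operatorname{tr}\mathsf K}{3\gamma_1+\gamma_2}I\big)T^{-1}$.
\item[\textbf{Step 3}] Given $x$, choose $y\in\Omega'$ with $\max_i|Z_{ii}(y)|\ge\varepsilon^{2/9}$. Take $y=x$ if possible, and otherwise take $|y-x|$ within $\varepsilon$ of its infimum. Let $i$ attain the maximum.
\item[\textbf{Step 4}] On the ball of centre $y$ and radius $\varrho:=\varepsilon^{1/3}$, using the principal root, set
\[
\tilde v:=\frac{Ze_i}{Z_{ii}(y)\sqrt{Z_{ii}/Z_{ii}(y)}} .
\]
\item[\textbf{Step 5}] With a standard mollifier $\varphi_\varrho$ of radius $\varrho$, set
$\rho^\varepsilon(x):=-\omega^{-2}\Re\big[\Delta^e(\varphi_\varrho*\tilde v)(y)\big]_i$.
\end{enumerate}

\begin{theorem}\label{thm-inverse}
Assume \eqref{hyp-T}. For every compact $X\subset\Omega'$ there are $C,\beta>0$ such that, for small $\varepsilon$,
\[
\sup_X|\rho^\varepsilon-\rho_0|\le C\varepsilon^\beta .
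\]
If $V^t(\cdot,\theta)b$ stays away from zero on $X$, one can take $\beta=1/3$.
\end{theorem}

As in \cite{CGS}, the data depend on three variables, the scheme is local, and one incident wave is used. The density is also recovered at the zeros of the interior field. We do not know whether $v\cdot v$ alone, given on all of $\Omega$, determines $\rho_0$.

\medskip
Theorems \ref{thm-uniform}, \ref{thm-mean} and \ref{thm-sharp} are proved in Sections \ref{sec-uniform}, \ref{sec-mean} and \ref{sec-sharp}. Section \ref{sec-inverse} treats the inverse problem. Section \ref{sec-lemmas} contains the proofs of two auxiliary lemmas, and the Appendix deals with the Green's matrix.

\section{Proof of Theorem \ref{thm-uniform}}\label{sec-uniform}

Fix an open ball $\mathcal B$ containing $\overline\Omega$ and the observation points $x$. We use the following two lemmas, proved in Sections \ref{sec-appendix} and \ref{sec-lemmas} respectively.

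\begin{lemma}\label{lem-Green}
There is a complex neighbourhood $\cU\Subset\mathbb C\setminus\{0\}$ of $\cI$ in which $V^t$ and $R$ are holomorphic in $\omega$. Uniformly for $\omega\in\cU$ and on $\mathcal B$, the field $V^t(\cdot,\theta)$ is bounded and Lipschitz, $R$ is bounded and continuous, $G(x,y)^\top=G(y,x)$, and
\begin{gather*}
|G(x,y)|\le C|x-y|^{-1},\qquad|\nabla G(x,y)|\le C|x-y|^{-2},\\
|R(x,y)-R(z_j,z_j)|\le Ca\ell_a\quad\text{for }x,y\in D_j .
\end{gather*}
For $\omega\in\cI$, with $w(\theta):=\frac1{16\pi^2}\big(\frac{\kappa_\pp}{\lambda+2\mu}\theta\theta^\top+\frac{\kappa_\sh}{\mu}(I-\theta\theta^\top)\big)$, we have
\begin{align}
G^\infty(\hat x,y)&=\Pi(\hat x)\,V^t(y,-\hat x)^\top,\label{reciprocity}\\
\Im G(x,y)&=\int_{\Sp}V^t(x,\theta)\,w(\theta)\,V^t(y,\theta)^*\,d\theta.\label{optical}
\end{align}
\end{lemma}

\begin{lemma}\label{lem-UC}
\begin{enumerate}
\item Let $u$ be $H^2_{loc}$ in an open half-space and vanish outside a bounded set. If $|\Delta^eu|\le L|u|$ there, for some constant $L$, then $u=0$.
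\item For $\omega\in\cI$ and distinct points $z_j\in\overline\Omega$, the matrix $\Im\cG$ is positive definite.
\end{enumerate}
\end{lemma}

Let $\phi$ be a finite vector measure in $\mathcal B$, and let $u=\int G(\cdot,y)\,d\phi(y)$. Since $\Im G$ is real, \eqref{reciprocity} and the conjugate of \eqref{optical} give
\begin{equation}\label{energy}
\iint\big(\Im G(x,y)\,d\phi(y)\big)\cdot d\overline{\phi(x)}\ \sim\ \int_{\Sp}\Big|\int V^t(y,\theta)^\top d\phi(y)\Big|^2d\theta\ \sim\ \|u^\infty\|^2_{L^2(\Sp)} .
\end{equation}
If this quantity vanishes, then $u$ has compact support by Rellich's lemma.

Comparing volumes, we see that $M\lesssim d^{-3}$ and that the $n$-th nearest neighbour of $z_j$ is at distance $\gtrsim dn^{1/3}$. Hence
\begin{equation}\label{sums}
\sum_{k\ne j}\frac1{|z_j-z_k|}\lesssim\frac{M^{2/3}}d,\qquad\sum_{k\ne j}\frac1{|z_j-z_k|^2}\lesssim\frac{M^{1/3}}{d^2},\qquad\sum_{k\ne j}\frac1{|z_j-z_k|^4}\lesssim\frac1{d^4}.
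\end{equation}

\subsection{The Lippmann--Schwinger equation}
We work in $\mathcal H:=\bigoplus_jL^2(B_j)^3$, with the bilinear pairing $(f,g):=\sum_j\int_{B_j}f_j\cdot g_j$. The symbols $\tau,N,J,Y,T,S$ denote block diagonal operators. For a unit vector $b$, define $v(\theta),v_0(\theta)\in\mathcal H$ by
\[
v(\theta)_j(\xi):=V^t(z_j+a\xi,\theta)b,\qquad v_0(\theta)_j(\xi):=V^t(z_j,\theta)b .
\]
Put $\tilde c_j(\xi):=c_j-a^2\rho_0(z_j+a\xi)$ and $f_j(\xi):=\omega^2\tilde c_j(\xi)\,U^t(z_j+a\xi,\theta)b$. The Lippmann--Schwinger equation is
\begin{equation}\label{LS}
U^t(x,\theta)b=V^t(x,\theta)b+a\sum_k\int_{B_k}G(x,z_k+a\xi')f_k(\xi')\,d\xi' .
\end{equation}
On the inclusions it reads $Af=v$, where
\[
(Af)_j(\xi):=\frac{f_j(\xi)}{\omega^2\tilde c_j(\xi)}-a\sum_k\int_{B_k}G(z_j+a\xi,z_k+a\xi')f_k(\xi')\,d\xi' .
\]
We compare $A$ with
\[
A_0:=\tau-N-aJ\cG J^* .
\]
Both operators are symmetric for $(\cdot,\cdot)$. Uniformly for $\omega\in\cU$, we have
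\begin{gather}
\|(A-A_0)_{jj}\|\lesssim a^2\ell_a,\qquad\|(A-A_0)_{jk}\|\lesssim\frac{a^2}{|z_j-z_k|^2}\quad(j\ne k),\label{blocks}\\
\|v\|+\|v_0\|\lesssim\sqrt M,\qquad\|v-v_0\|\lesssim a\sqrt M.\label{data}
\end{gather}
These follow from Lemma \ref{lem-Green}, the identity $a\Gamma^0(a\xi,a\xi')=\Gamma^0(\xi,\xi')$ and, when $|z_j-z_k|\ge8a$, the mean value theorem. When $0<|z_j-z_k|<8a$, the block has Hilbert--Schmidt norm $\lesssim1+a/|z_j-z_k|$, which gives the same bound.

The operator $A$ is Fredholm of index zero. Let $\omega\in\cI$ and $Af=0$. Then $\Im\langle Af,f\rangle=0$, so by \eqref{energy} the potential in \eqref{LS} has compact support. It solves $\Delta^eu+\omega^2\rho u=0$, hence it vanishes by Lemma \ref{lem-UC}, and $f=0$. Thus $A$ is invertible and \eqref{problem} is uniquely solvable.

Since $T$ is real symmetric, we have $\Im\langle Sy,y\rangle=|Sy|^2$ for all $y\in\mathbb C^{3M}$. By continuity this holds at the resonances too. Given $Q\in\mathbb C^{3M}$, put $y:=(\cG-\ii)Q$ and $e:=Q-Sy$. Then
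\begin{equation}\label{balance}
\langle(\Im\cG)Q,Q\rangle=|Q|^2+\Im\langle y,Q\rangle=|Q|^2-|Q-e|^2+\Im\langle y,e\rangle .
\end{equation}
If $e=0$, Lemma \ref{lem-UC} gives $Q=0$. So $I-S(\cG-\ii)$ is invertible, and \eqref{FL2} is uniquely solvable.

When $t<\infty$, the resolvent identity gives $S=aJ^*YJ$. Also $A_0=Y^{-1}-aJ(\cG-\ii)J^*$. It follows that
\begin{equation}\label{A0inv}
A_0^{-1}=Y+aYJ(\cG-\ii)\big(I-S(\cG-\ii)\big)^{-1}J^*Y,\qquad(Q_jb)_j=aJ^*A_0^{-1}v_0 .
\end{equation}

\subsection{Apriori estimates}

\begin{proposition}\label{prop-stab}
Under {\rm(A)} or {\rm(B)}, we have $\|(I-S(\cG-\ii))^{-1}\|\le C$ and $\|A_0^{-1}\|\le Ct/a$.
\end{proposition}

\begin{proof}
We have $\|S\|\lesssim t$. By \eqref{sums} and Schur's test, $\|\cG-\ii\|\lesssim M^{2/3}/d\lesssim d^{-3}$. So $t\|\cG-\ii\|$ is bounded in both cases, and by \eqref{A0inv} the second estimate follows from the first. Under (A), with $\varepsilon_0$ small, the first follows from a Neumann series.

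Suppose that it fails under (B). Then there is a sequence of clusters, frequencies $\omega\to\omega_*$ and vectors $Q$, whose index we omit, such that
\[
|Q|^2=d^3,\qquad y=(\cG-\ii)Q,\qquad e=Q-Sy=o(d^{3/2}).
\]
As $|y|\lesssim d^{-3/2}$, the identity \eqref{balance} gives
\begin{equation}\label{no-radiation}
\langle(\Im\cG)Q,Q\rangle\to0 .
\end{equation}
Suppose that $d$ stays bounded below along a subsequence. We may then assume that $M$ is constant, that the $z_j$ converge to distinct points, and that $Q$ has a nonzero limit. This contradicts Lemma \ref{lem-UC}(2). Hence $d\to0$.

Let $\beta_j$ be the ball of centre $z_j$ and radius $d/4$, and set
\[
\phi:=\sum_j|\beta_j|^{-1}\mathbf 1_{\beta_j}Q_j,\qquad u:=\int G(\cdot,x)\phi(x)\,dx .
\]
Then $\|\phi\|_{L^2}^2=48/\pi$. Along a subsequence, $\phi\rightharpoonup\phi_*$ in $L^2$. Since $G:L^2(\mathcal B)\to C(\overline{\mathcal B})$ is compact and continuous in $\omega$, the functions $u$ converge uniformly on $\mathcal B$ to the potential $u_*$ of $\phi_*$ at the frequency $\omega_*$.

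The farfields of $u$ and of $\sum_jG(\cdot,z_j)Q_j$ differ by $O(d\sum_j|Q_j|)=O(d)$. By \eqref{energy} and \eqref{no-radiation}, the farfield of $u_*$ vanishes. So $u_*$ has compact support.

Next, by Lemma \ref{lem-Green}, the Cauchy--Schwarz inequality and \eqref{sums},
\[
|y_j-u(z_j)|\lesssim\frac{|Q_j|}d+d\sum_{k\ne j}\frac{|Q_k|}{|z_j-z_k|^2}\lesssim\frac{|Q|}d=d^{1/2}.
\]
By (B), $|Q_j|\le CKd^3|y_j|+|e_j|$. Dividing by $|\beta_j|$, we obtain
\begin{equation}\label{domination}
|\phi|\le CK|u_*|+g,\qquad\text{where }\|g\|_{L^2}\to0 .
\end{equation}
In the weak limit, $|\phi_*|\le CK|u_*|$ almost everywhere. Since $\Delta^eu_*+\omega_*^2\rho_0u_*=-\phi_*$, Lemma \ref{lem-UC}(1) gives $u_*=0$. Then \eqref{domination} gives $\|\phi\|_{L^2}\to0$, a contradiction.
\end{proof}

\subsection{Estimation of the scattered field and of the farfields}
By \eqref{sums} and \eqref{blocks}, we have $\|A-A_0\|\lesssim a^2(\ell_a+M^{1/3}d^{-2})$. Hence
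\[
\|A_0^{-1}\|\,\|A-A_0\|\lesssim ta\,(\ell_a+M^{1/3}d^{-2}).
\]
Under (B) this is $O(a\ell_a)$. Under (A) it is $O(a\ell_a+\varepsilon_0^2)$, because $a\lesssim t$. So it is at most $1/2$ for small $\varepsilon_0$ and $a$, and then
\[
\|A^{-1}\|\lesssim t/a,\qquad\|A^{-1}-A_0^{-1}\|\lesssim t^2(\ell_a+M^{1/3}d^{-2}).
\]
By \eqref{LS} and \eqref{A0inv}, each component of $(U^s-U^s_\FL)b$ or $(U^\infty-U^\infty_\FL)b$ has the form
\begin{equation}\label{difference}
a(\psi,A^{-1}v)-a(\psi_0,A_0^{-1}v_0).
\end{equation}
Here $\psi_j(\xi)$ is a row of $G(x,z_j+a\xi)$ or of $G^\infty(\hat x,z_j+a\xi)$, and $\psi_{0,j}=\psi_j(0)$. The pair $\psi,\psi_0$ satisfies the bounds \eqref{data}. Therefore \eqref{difference} is at most
\[
Ca\Big(Ma\cdot\frac ta+Mt^2(\ell_a+M^{1/3}d^{-2})\Big)=C\mathcal E .
\]
This proves \eqref{uniform}.

Under (A), we have $\|T-S\|\lesssim t^2$ and $|Q|\lesssim t\sqrt M$. So \eqref{FL2} gives $|Q-(T_jV^t(z_j,\theta))_j|\lesssim t^2M^{7/6}/d$. The corresponding change in the fields is $O(t^2M^{5/3}/d)$. This quantity also bounds $\mathcal E$, since $a\lesssim t\lesssim d$. \qed

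\section{Proof of Theorem \ref{thm-mean}}\label{sec-mean}

We now have no bound on $A^{-1}$ or $A_0^{-1}$ at a given frequency. We use instead integrated bounds, which do not depend on the cluster. Recall that $A$ is invertible on $\cI$, and that $A_0$ is invertible on $\cI$ outside the finite set of resonances.

\subsection{Apriori estimates}
For holomorphic $\chi:\cU\to\mathcal H$, write $\|\chi\|_\cU:=\sup_\cU\|\chi(\omega)\|$.

\begin{proposition}\label{prop-mean}
Let $(\mathsf A,\mathsf v)$ be $(A,v)$ or $(A_0,v_0)$. For bounded holomorphic $\chi,\psi:\cU\to\mathcal H$ and $\frac12\le p<1$,
\begin{align}
a\int_\cI\int_{\Sp}|(\chi,\mathsf A^{-1}\mathsf v(\theta))|^2\,d\theta\,d\omega&\le C\|\chi\|_\cU^2,\label{Kato}\\
\int_\cI|(\psi,\mathsf A^{-1}\chi)|^p\,d\omega&\le\frac C{1-p}\|\psi\|_\cU^p\|\chi\|_\cU^p.\label{Kolmogorov}
\end{align}
\end{proposition}

\begin{proof}
Let $\zeta=\omega^2$ lie in the upper half-plane, with $\Im\omega>0$. There $G$ continues holomorphically as the kernel of $(-\Delta^e-\zeta\rho_0)^{-1}$ on $L^2(\mathbb R^3)^3$, and $R$ is still continuous, see Section \ref{sec-appendix}. We have
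\[
\Im\langle G\phi,\phi\rangle=\Im\zeta\int\rho_0|G\phi|^2\ge0 .
\]
Since $\Gamma^0$ is real, the continuous kernel $\Im R=\Im G$ is positive semidefinite. Hence $\Im\cG\ge0$. For both choices of $\mathsf A$, we get
\[
-\Im\langle\mathsf Af,f\rangle\ge\frac{\Im\zeta}{c_+|\zeta|^2}\,\|f\|^2 .
\]
So $\mathsf A$ is invertible in the upper half-plane, and $\|\mathsf A^{-1}\|\le c_+$ at $\zeta=\ii$.

Assume first that $\chi$ is a constant unit vector. Put $f:=\mathsf A^{-1}\chi$ and $\Phi(\zeta):=\langle f,\chi\rangle$. Then $\Phi$ is holomorphic, $\Im\Phi=-\Im\langle\mathsf Af,f\rangle>0$ and $|\Phi(\ii)|\le c_+$. Moreover $\Phi$ is continuous up to $\zeta=\omega^2$ for all but finitely many $\omega\in\cI$.

The boundary values of a positive harmonic function $H$ in the upper half-plane satisfy
\[
\int_{\mathbb R}\frac{H(s)}{1+s^2}\,ds\le\pi H(\ii).
\]
We apply this to $H=\Im\Phi$ and to $H=\Re(-\ii\Phi)^p$. The latter is at least $\cos(p\pi/2)|\Phi|^p\ge(1-p)|\Phi|^p$. We obtain
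\[
\int_\cI\Im\Phi\,d\omega\le C,\qquad\int_\cI|\Phi|^p\,d\omega\le\frac C{1-p}.
\]
For real $\omega$, \eqref{energy} gives $\Im\Phi\gtrsim a\int_{\Sp}|(f,\mathsf v(\theta))|^2d\theta$. By symmetry, $(f,\mathsf v)=(\chi,\mathsf A^{-1}\mathsf v)$. This proves \eqref{Kato} for constant $\chi$. Polarization gives \eqref{Kolmogorov} for constant $\chi$ and $\psi$.

In general, cover $\cI$ by finitely many intervals $|\omega-\omega_*|\le r_0/2$, with the closed discs $|\omega-\omega_*|\le r_0$ contained in $\cU$. On each of them,
\[
\chi=\sum_{n\ge0}\Big(\frac{\omega-\omega_*}{r_0}\Big)^n\chi_n,\qquad\|\chi_n\|\le\|\chi\|_\cU,
\]
and likewise for $\psi$. We sum the resulting geometric series, using Minkowski's inequality for \eqref{Kato} and $|\sum x_n|^p\le\sum|x_n|^p$ for \eqref{Kolmogorov}.
\end{proof}

\subsection{Estimation of the farfields in the mean}
Let $v=v(\theta)$ and $v_0=v_0(\theta)$. Let $v',v_0'$ be the same vectors for a second direction $\theta'=-\hat x$ and a second unit vector $b'$. By \eqref{reciprocity} and \eqref{difference}, it suffices to estimate
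\[
g:=a(v',A^{-1}v)-a(v_0',A_0^{-1}v_0)
\]
for fixed $b,b'$. With $f:=A_0^{-1}v_0'$, the resolvent identity gives $g=g_1+g_2+g_3$, where
\[
g_1=a(v'-v_0',A^{-1}v),\qquad g_2=a(v-v_0,f),\qquad g_3=a\big((A_0-A)f,A^{-1}v\big).
\]
The integrals below are over $(\omega,\theta,\theta')\in\cI\times\Sp\times\Sp$.

\emph{Estimate of $g_1$ and $g_2$.} By \eqref{data} and Proposition \ref{prop-mean}, for $i=1,2$,
\[
\int|g_i|^2\lesssim Ma^3,\qquad\int|g_i|^p\lesssim\frac{(Ma^2)^p}{1-p}.
\]
We have $|g_i|\le a^{1-p}|g_i|^p+a^{-1}|g_i|^2$. Choose $1-p=1/|\log a|$, so that $a^{p-1}$ is bounded. Then $\int|g_i|\lesssim Ma^2|\log a|$.

\emph{Estimate of $g_3$.} Let $\tau_*:=\inf_{\cU}1/(c_+|\omega|^2)$. Let $P_j$ be the orthogonal projection of $L^2(B_j)^3$ onto the span of the constants and of the eigenfunctions of $N_j$ with eigenvalue larger than $\tau_*/2$. The Hilbert--Schmidt norms of the $N_j$ are uniformly bounded, so $\operatorname{rank}P_j\le C$. Also $\|(I-P_j)N_j\|\le\tau_*/2$.

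The equation $A_0f=v_0'$ shows that $(\tau_j-N_j)f_j$ is constant on $B_j$. Applying $I-P_j$, we get
\[
f_j-\tau_j^{-1}(I-P_j)N_jf_j=P_jf_j .
\]
Let $(\varphi_{jl})_l$ be a real orthonormal basis of the range of $P_j$. Then
\[
f=\sum_{j,l}(\varphi_{jl},f)\,\tilde\varphi_{jl},\qquad\tilde\varphi_{jl}:=\big(I-\tau_j^{-1}(I-P_j)N_j\big)^{-1}\varphi_{jl}.
\]
The vector $\tilde\varphi_{jl}$ is holomorphic in $\cU$, has norm at most $2$, and lies in the $j$-th summand of $\mathcal H$. Put $\chi_{jl}:=(A_0-A)\tilde\varphi_{jl}$. By \eqref{blocks} and the last sum in \eqref{sums},
\[
\|\chi_{jl}\|_\cU\lesssim a^2\Big(\ell_a^2+\sum_{k\ne j}|z_j-z_k|^{-4}\Big)^{1/2}\lesssim a^2(\ell_a+d^{-2}).
\]
Now
\[
g_3=\sum_{j,l}a\,(\varphi_{jl},A_0^{-1}v_0')\,(\chi_{jl},A^{-1}v).
\]
By the Cauchy--Schwarz inequality and both cases of \eqref{Kato}, the modulus of each term has integral $\lesssim\|\chi_{jl}\|_\cU$. There are $O(M)$ terms. Hence $\int|g|\lesssim\mathcal M$, which proves \eqref{mean}.

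\subsection{End of the proof (uniformity in the directions)}
The formula for $U^i(x,\theta)$ is entire in $\theta\in\mathbb C^3$, and $V^t$ is obtained from $U^i$ by a bounded operator, see \eqref{construction}. So Cauchy's estimates give $v(\theta)=\sum_\alpha\theta^\alpha v_\alpha$, with $\|v_\alpha\|_\cU\lesssim\sqrt Me^{-10|\alpha|}$. The same holds for $v_0$. By \eqref{Kolmogorov},
\[
g=\sum_{\alpha,\alpha'}\theta^\alpha\theta'^{\alpha'}g_{\alpha\alpha'}(\omega),\qquad\int_\cI|g_{\alpha\alpha'}|^{1/2}d\omega\lesssim\sqrt M\,e^{-5(|\alpha|+|\alpha'|)} .
\]
Let $n:=\lceil|\log a|\rceil$ and $\mathsf r(\omega):=\sum_{|\alpha|+|\alpha'|>n}|g_{\alpha\alpha'}|$. Then $\int_\cI\mathsf r^{1/2}\lesssim\sqrt Me^{-4n}\le\mathcal M$.

The reproducing kernel of the polynomials of degree at most $n$ on $\Sp$ is bounded by $(n+1)^2/4\pi$. So a polynomial $P$ of degree at most $n$ on $\Sp\times\Sp$ satisfies $\sup|P|\lesssim n^4\|P\|_{L^1}$. Applying this to the truncated series gives $\sup|g|\lesssim n^4(\|g\|_{L^1(\Sp\times\Sp)}+\mathsf r)$. Since $\min\{1,\mathsf r\}\le\mathsf r^{1/2}$, we obtain
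\[
\int_\cI\min\Big\{1,\sup_{\theta,\theta'}|g|\Big\}\,d\omega\lesssim n^4\mathcal M .
\]
Chebyshev's inequality ends the proof. \qed

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

Here $V^t=U^i$, the kernel $R=\Gamma^\omega-\Gamma^0$ is Lipschitz, and $R(z,z)=\ii\gamma I$ with $\gamma=\gamma(\omega)>0$. For a ball, $T$ is a scalar by symmetry. By \eqref{def-T} and Lemma \ref{lem-t}(3), near $\omega_1$ we have
\begin{equation}\label{T-ball}
T^{-1}=\vartheta(\omega)/a,
\end{equation}
where $\vartheta$ is real analytic and independent of $a$, with $\vartheta(\omega_1)=0$ and $\vartheta'(\omega_1)<0$.

Consider balls of radius $a$ centred at points $z_j$, and let $|z_j'-z_j|\le a/2$. The same balls can be written as $z_j'+aB_j'$, where the $B_j'$ are admissible translates of the unit ball. This changes neither $U^\infty$ nor the $T_j$. So, in any norm, one of the two descriptions has an error at least half the norm of
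\[
\mathcal D:=U^\infty_\FL[z]-U^\infty_\FL[z'].
\]
It remains to bound $\mathcal D$ from below.

\subsection{One inclusion}
For $M=1$,
\[
\hat x\cdot U^\infty_\FL[z]\,\theta=\frac{(\hat x\cdot\theta)\,e^{\ii\kappa_\pp(\theta-\hat x)\cdot z}}{4\pi(\lambda+2\mu)(T^{-1}-\ii\gamma)} .
\]
For $|z-z'|=a/2$, we get $\|\mathcal D\|_{L^1(\Sp\times\Sp)}\gtrsim a^2/(a+|\omega-\omega_1|)\sim ta$. This bound and its integral in $\omega$ prove (1).

\subsection{Pairs of inclusions}
Take first the two points $\pm\frac s2e_1$, with $s=r$ or $s=r+a$. The matrix $\Gamma^\omega(se_1,0)$ is diagonal. So $\cG$ has the orthogonal eigenvectors $(e_l,\pm e_l)$, with eigenvalues
\[
\nu_l^\pm(s)=\ii\gamma\pm\Big(\frac{\gamma_1+\gamma_2\delta_{l1}}{4\pi s}+R_{ll}(se_1,0)\Big).
\]
Let $\mathcal W$ be the set of $\omega$ near $\omega_1$ with $|T^{-1}-\gamma_1/(4\pi r)|\le1$. By \eqref{T-ball}, it has length $\sim a$ and shrinks to $\omega_1$. On $\mathcal W$ we have $\|(T^{-1}-\cG)^{-1}\|\le C$, because $\Im\nu_l^+=2\gamma+O(r)$ and $\Re\nu_l^-<0$. Since $a\le r^2$, we also have
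\[
|T^{-1}-\nu_3^+(s)|\sim1,\qquad|\nu_3^+(r)-\nu_3^+(r+a)|\sim a/r^2 .
\]
By symmetry, $\int_{\Sp}U^i(\pm\frac s2e_1,\theta)e_3\,d\theta=\beta(s)e_3$, where $\beta$ is smooth and $\beta(0)=4\pi$. Therefore
\[
\iint e_3\cdot\Pi(\hat x)^{-1}U^\infty_\FL(\hat x,\theta)\,e_3\,d\hat x\,d\theta=\frac{2\beta(s)^2}{T^{-1}-\nu_3^+(s)} .
\]
It follows that $\|\mathcal D\|_{L^1(\Sp\times\Sp)}\gtrsim a/r^2$ on $\mathcal W$. A translation of the pair only multiplies $\mathcal D$ by unitary matrices, so the bound holds at any location.

Now place $M/2$ such pairs at fixed distinct locations, and give them distinct density constants close to $c$. Their windows $\mathcal W$ are disjoint for small $a$. On the window of one pair, the other inclusions have $T_j=O_M(a)$. Since $a/r\to0$ and the system of the resonant pair has a bounded inverse, \eqref{FL} shows that they change $U^\infty_\FL$ by $O_M(a)=o(a/r^2)$. Each window thus contributes $\gtrsim a^2/r^2$ to the integral. This proves (2).

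\subsection{A cluster with a nearly trapped mode}
Fix an integer $m$ with $m\epsilon>1$, and let $\mathsf O$ be the rotation by $\pi/m$ about the $x_3$-axis. Take a cubic grid of $n$ points filling a cube centred at $e_1$. The side $s_0$ of the cube is small, depending only on $m$. Let $y_1,\dots,y_M$, with $M=2mn$, be the images of the grid under the powers of $\mathsf O$. Choose
\[
r:=a^{\epsilon/2},\qquad M\sim ra^{h-1},\qquad z_j:=ry_j,\qquad z_j':=r'y_j,\qquad r':=r+a/4 .
\]
Then $M\to\infty$, $|z_j-z_j'|\le a/2$ and $d\sim rM^{-1/3}\gg a$. Below, constants may depend on $m$, and $s\in\{r,r'\}$ refers to the points $sy_j$.

Define $W_s:L^2(\Sp)^3\to\mathbb C^{3M}$ by $(W_sg)_j:=\int U^i(sy_j,\theta)w(\theta)^{1/2}g(\theta)\,d\theta$. By \eqref{optical}, $\Im\cG_s=W_sW_s^*$. Since $U^i(z,-\hat x)^\top=U^i(z,\hat x)^*$, the operator
\[
F_s:=W_s^*(T^{-1}-\cG_s)^{-1}W_s
\]
has the kernel $w(\hat x)^{1/2}\Pi(\hat x)^{-1}U^\infty_\FL(\hat x,\theta)w(\theta)^{1/2}$. So it suffices to show that $\|F_r-F_{r'}\|\gtrsim1$.

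Let $\mathcal X$ be the space of vectors $Q=(Q_y)$, indexed by the points $y_j$, with $Q_{\mathsf Oy}=-\mathsf OQ_y$. Let $\mathcal Y$ be the space of $g\in L^2(\Sp)^3$ with $g(\mathsf O\theta)=-\mathsf Og(\theta)$. By rotation invariance, $\Re\cG_s$ and $\Im\cG_s$ preserve $\mathcal X$, and we have $W_s\mathcal Y\subset\mathcal X$ and $W_s^*\mathcal X\subset\mathcal Y$.

\emph{The vectors of $\mathcal X$ radiate weakly.} Let $Q\in\mathcal X$. The functional $P\mapsto\sum_yQ_y\cdot P(y)$ changes sign under the map $P\mapsto\mathsf O^{-1}P(\mathsf O\,\cdot)$. On vector polynomials of degree at most $m-2$, the eigenvalues of this map are $e^{\ii\pi l/m}$ with $|l|\le m-1$, and none equals $-1$. So the functional vanishes on these polynomials. Taylor's formula for $U^i$ then gives
\begin{equation}\label{weak-rad}
\|W_s|_{\mathcal Y}\|=\|W_s^*|_{\mathcal X}\|\lesssim\sqrt M\,r^{m-1}.
\end{equation}

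\emph{The largest eigenvalue $\nu(s)$ of $\Re\cG_s$ on $\mathcal X$.} Write $\Re\cG_s=s^{-1}\mathcal K+\mathcal R_s$, where $\mathcal K_{jk}=\Gamma^0(y_j,y_k)$ for $j\ne k$ and $\mathcal K_{jj}=0$. By \eqref{sums} and the Lipschitz bound on $R$,
\[
\|\mathcal K\|+\|\mathcal R_s\|\lesssim M,\qquad\|\mathcal R_r-\mathcal R_{r'}\|\lesssim Ma .
\]
The vector $Q$ equal to $(-1)^le_3$ on the $l$-th rotated grid belongs to $\mathcal X$. For $s_0$ small, it satisfies
\[
\langle\mathcal KQ,Q\rangle\ge\frac{2mn(n-1)\gamma_1}{4\pi\sqrt3\,s_0}-C_mn^2\gtrsim M|Q|^2 .
\]
Hence $\nu(s)\sim M/r\sim a^{h-1}$, uniformly for $\omega$ near $\omega_1$. As $s\nu(s)$ is the largest eigenvalue of $\mathcal K+s\mathcal R_s$ on $\mathcal X$, we have $|r\nu(r)-r'\nu(r')|\lesssim Ma$. Therefore
\begin{equation}\label{gap}
\nu(r)-\nu(r')\ge\frac{a\nu(r)/4-CMa}{r'}\gtrsim\frac{Ma}{r^2}.
\end{equation}

\emph{Conclusion.} By \eqref{T-ball} and the intermediate value theorem, there is $\omega$ with $\omega_1^2-\omega^2\sim a^h$ and $T^{-1}=\nu(r)$. Then $t\sim a^{1-h}\sim r/M$, which gives the first three relations in (3).

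Let $Q\in\mathcal X$ be an eigenvector for $\nu(r)$. Then $(T^{-1}-\cG_r)Q=-\ii W_rW_r^*Q$, so $F_rg=\ii g$ for $g:=W_r^*Q\in\mathcal Y$. By Lemma \ref{lem-UC}(2), $g\ne0$. On the other hand, $\Re(T^{-1}-\cG_{r'})\gtrsim Ma/r^2$ on $\mathcal X$, by \eqref{gap}. With \eqref{weak-rad}, this gives
\[
\|F_{r'}|_{\mathcal Y}\|\lesssim r^{2m}/a=a^{m\epsilon-1}\to0 .
\]
Thus $\|F_r-F_{r'}\|\ge1-o(1)$. \qed

\section{Inverse Problem: Extraction of the mass density}\label{sec-inverse}

We prove Theorem \ref{thm-inverse}. In this section $v:=V^t(\cdot,\theta)b$. This field is locally Lipschitz and solves $\Delta^ev+\omega^2\rho_0v=0$ in $\mathbb R^3$.

\subsection{Recovery of $v\otimes v$}
Consider one inclusion, or two at distance $r=\sqrt t$. Then (A) holds and $\mathcal E\lesssim t^2$. As $b$ is an eigenvector of $\Pi(-\theta)=\Pi(\theta)$, Theorem \ref{thm-uniform} gives
\[
\mathsf m=\sum_jv(z_j)\cdot Q_jb+O(t^2).
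\]
We iterate \eqref{FL} once. The remainder is $O(t^3/r^2)=O(t^2)$. For $z'=z+re$, we have $G(z,z')=\Gamma^0(z,z')+O(1)$ and $v(z')=v(z)+O(r)$. Hence, for exact data,
\begin{align*}
\mathsf m(z)&=v(z)\cdot Tv(z)+O(t^2),\\
\mathsf m(z,z')&=v(z)\cdot Tv(z)+v(z')\cdot Tv(z')+2\,Tv(z)\cdot\Gamma^0(z,z')\,Tv(z)+O(t^2).
\end{align*}
Put $\mathsf X:=Tv(z)\otimes Tv(z)$. By the formula for $\Gamma^0$, Step 1 produces
\[
\mathsf K=\gamma_1(\operatorname{tr}\mathsf X)I+\gamma_2\mathsf X+O\big(r(t^2+\eta)\big).
\]
Step 2 inverts this relation. By \eqref{hyp-T},
\begin{equation}\label{Z}
Z=v\otimes v+O(\varepsilon)\quad\text{uniformly in }\Omega' .
\end{equation}

\subsection{Recovery of $\rho_0$}
We use two known facts about solutions of $\Delta^eu+qu=0$, with $q$ a bounded scalar function.
\begin{enumerate}
\item[(i)] A nonzero solution in a connected open set vanishes on no open subset \cite{LNUW}.
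\item[(ii)] A nonzero solution in a ball $B_{3R_0}$, with $3R_0\le1$, satisfies $\|u\|_{L^2(B_\sigma)}\ge c_0\sigma^k$ for $\sigma\le R_0$. The constants $c_0,k>0$ depend only on $\lambda,\mu,R_0,\|q\|_\infty$, and on positive upper and lower bounds for the $L^2$ norms of $u$ on $B_{R_0}\setminus B_{R_0/2}$ and $B_{2R_0}\setminus B_{R_0}$ \cite[Theorem 1.1]{KLW}.
\end{enumerate}
The field $v$ is not identically zero, since it is asymptotic to a plane wave. By (i) and compactness, the bounds in (ii) are uniform over the centres $x\in X$ and over $\omega\in\cI$. So there is $k\ge1$ such that $\sup_{|y-x|<\sigma}|v(y)|\gtrsim\sigma^k$ for small $\sigma$. By \eqref{Z}, the point $y$ of Step 3 exists, and
\begin{equation}\label{near}
|y-x|\lesssim\varepsilon^{1/(9k)} .
\end{equation}

Let $s:=|v_i(y)|$. By \eqref{Z} and Step 3, we have $s\gtrsim\varepsilon^{1/9}$ and $|v(y)|\lesssim s$. On the ball of Step 4, it follows that $|v|\lesssim s$ and
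\[
\frac{v_i}{v_i(y)}=1+O(\varrho/s),\qquad\frac{Z_{ii}}{Z_{ii}(y)}=\Big(\frac{v_i}{v_i(y)}\Big)^2\big(1+O(\varepsilon/s^2)\big).
\]
Both error terms are small. So the principal root is well defined, and $\tilde v=v/v_i(y)+O(\varepsilon/s^2)$. Moreover
\[
\Delta^e(\varphi_\varrho*v)(y)=-\omega^2\,\varphi_\varrho*(\rho_0v)(y)=-\omega^2\rho_0(y)v(y)+O(\varrho).
\]
Since $\|\nabla^2\varphi_\varrho\|_{L^1}\lesssim\varrho^{-2}$, we conclude that
\[
|\rho^\varepsilon(x)-\rho_0(y)|\lesssim\frac\varrho s+\frac{\varepsilon}{s^2\varrho^2}\lesssim\frac{\varepsilon^{1/3}}{s^2}\lesssim\varepsilon^{1/9}.
\]
With \eqref{near}, this gives the theorem with $\beta=1/(9k)$. If $|v|\gtrsim1$ on $X$, then $y=x$ and $s\gtrsim1$, so we get $\beta=1/3$. \qed

\section{Proofs of Lemma \ref{lem-t} and Lemma \ref{lem-UC}}\label{sec-lemmas}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-t}}]
We omit the index $j$.

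(1) The lower bound holds because $Y^{-1}$ differs from the self-adjoint operator $\tau-N$ by $O(a)$. With $X:=(\tau-N)^{-1}$, we have
\[
Y=X+\ii aXJ(I-\ii T)^{-1}J^*X .
\]
Since $\|(I-\ii T)^{-1}\|\le1$, the upper bound follows.

(2) Let $\lambda_*$ be the bright eigenvalue. The operator $\lambda_*-N$ is Fredholm, and $J^*$ is injective on its kernel. Hence $\|f\|\lesssim\|(\tau-N)f\|+|J^*f|$, first for $\tau=\lambda_*$ and then for $\tau$ near $\lambda_*$. Let $g=(\tau-N-\ii aJJ^*)f$. Then $a|J^*f|^2=-\Im\langle g,f\rangle\le\|g\|\|f\|$. So
\[
\|f\|\lesssim\|g\|+(\|g\|\|f\|/a)^{1/2},
\]
which gives $\|Y\|\lesssim1/a$. Together with (1), this proves (2).

(3) Let $B$ be the unit ball. The Newtonian potential of $\mathbf 1_B$ is $\frac12-\frac{|x|^2}6$ in $B$, with mean $\frac25$. By symmetry, the Rayleigh quotient of $N$ on a constant vector is $\frac25(\gamma_1+\gamma_2/3)>\frac4{15\mu}$.

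Now let $\int_Bf=0$. Let $u$ be the Newtonian potential of $f$, and $u_B$ its mean over $B$. The first nonzero Neumann eigenvalue of $B$ is $(2.08\ldots)^2>4$, so
\[
\|\nabla u\|^2_{L^2(\mathbb R^3)}=\int_Bf\cdot\overline{(u-u_B)}\le\tfrac12\|f\|\,\|\nabla u\|_{L^2(\mathbb R^3)}.
\]
The symbol of $\Gamma^0$ is at most $(\mu|\xi|^2)^{-1}I$. Hence $\langle Nf,f\rangle\le\mu^{-1}\|\nabla u\|^2\le\frac1{4\mu}\|f\|^2$. As $\frac14<\frac4{15}$, the function $f$ is not an eigenfunction for the largest eigenvalue.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-UC}}]
(1) We may take the half-space to be $\{x_1<s_*\}$. We first show that, if $g\in H^2(\mathbb R^3)^3$ has compact support in a slab $s\le x_1\le s+l$, then
\begin{equation}\label{Carleman}
\|e^{-\sigma x_1}g\|_{L^2}\le Cl^2\,\|e^{-\sigma x_1}\Delta^eg\|_{L^2}\qquad\text{for all }\sigma\ge0,
\end{equation}
with $C=C(\lambda,\mu)$. Expand $e^{-\sigma x_1}g$ on the slab in the orthogonal basis $e^{\ii\xi_1x_1}$, $\xi_1\in\frac\pi l(2\mathbb Z+1)$, and take the Fourier transform in $(x_2,x_3)$. Put $k:=(\xi_1-\ii\sigma,\xi')$. The conjugated operator acts, up to sign, by the matrix $\mu(k\cdot k)I+(\lambda+\mu)kk^\top$. Its inverse is
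\[
\frac1{\mu\,k\cdot k}\Big(I-\frac{\lambda+\mu}{\lambda+2\mu}\,\frac{kk^\top}{k\cdot k}\Big).
\]
We have
\[
|k\cdot k|=\big|\xi_1-\ii(\sigma+|\xi'|)\big|\,\big|\xi_1-\ii(\sigma-|\xi'|)\big|\ge|k|\,|\xi_1| .
\]
So the inverse has norm at most $C|k|^2/|k\cdot k|^2\le C\xi_1^{-2}\le Cl^2$. This proves \eqref{Carleman}.

Suppose that $u=0$ for $x_1<s$, which is true for very negative $s$. Let $l<s_*-s$ satisfy $Cl^2L\le1/2$. Apply \eqref{Carleman} to $g=\chi(x_1)u$, where $\chi$ is smooth, equals $1$ for $x_1\le s+l/2$ and vanishes for $x_1\ge s+l$. After absorbing the term $\chi\Delta^eu$, we get $\|e^{-\sigma x_1}g\|\le C'e^{-\sigma(s+l/2)}$, with $C'$ independent of $\sigma$. Letting $\sigma\to\infty$ gives $u=0$ for $x_1<s+l/2$. Hence the supremum of such $s$ is $s_*$.

(2) By \eqref{energy}, $\Im\cG\ge0$. Suppose that $\langle(\Im\cG)Q,Q\rangle=0$ with $Q\ne0$. Then $u=\sum_jG(\cdot,z_j)Q_j$ has compact support. Among the points with $Q_j\ne0$, let $z_k$ have the smallest first coordinate. By (1), $u=0$ in $\{x_1<z_k\cdot e_1\}$. But $|u(x)|\to\infty$ as $x\to z_k$, since $\Gamma^0(x,z_k)\ge\gamma_1I/(4\pi|x-z_k|)$. This is a contradiction.
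\end{proof}

\section{Appendix: The Green's matrix}\label{sec-appendix}

We prove Lemma \ref{lem-Green}. Of Lemma \ref{lem-UC}, only part (1) is used. We have, see \cite{ABG},
\[
\Gamma^\omega=\frac1\mu\Phi_{\kappa_\sh}I+\frac1{\omega^2\tilde\rho_0}\nabla\nabla^\top(\Phi_{\kappa_\sh}-\Phi_{\kappa_\pp}),\qquad\Phi_\kappa(x,y)=\frac{e^{\ii\kappa|x-y|}}{4\pi|x-y|}.
\]
Expanding the exponentials shows that $\Gamma^\omega-\Gamma^0$ is entire in $\omega$ and locally Lipschitz in $(x,y)$. On the diagonal it equals $\frac{\ii}{12\pi}\big(\frac{2\kappa_\sh}\mu+\frac{\kappa_\pp}{\lambda+2\mu}\big)I$.

The farfield of $\Gamma^\omega(y,x)$ in the variable $x$ is $U^i(y,-\hat x)\Pi(\hat x)$. Also $\Im\Phi_\kappa=\frac\kappa{16\pi^2}\int_{\Sp}e^{\ii\kappa\theta\cdot(x-y)}d\theta$. So \eqref{reciprocity} and \eqref{optical} hold for $\Gamma^\omega$ and $U^i$.

\subsection{Construction and identities}
Let $q:=\omega^2(\rho_0-\tilde\rho_0)$, and let $\Gamma$ be the operator with kernel $\Gamma^\omega$ on $\mathcal B$. Then $\Gamma q$ is compact on $C(\overline{\mathcal B})^3$ and on $L^2(\mathcal B)^3$.

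Let $u=\Gamma qu$, extended to $\mathbb R^3$ by this formula. If $\omega>0$, then $\Im\langle\Gamma qu,qu\rangle=\Im\int q|u|^2=0$. So $u$ has zero farfield and compact support, and $u=0$ by Lemma \ref{lem-UC}(1). If $\Re\omega>0$ and $\Im\omega>0$, then $u$ decays exponentially, and an integration by parts gives $\Im(\omega^2)\int\rho_0|u|^2=0$.

Thus $\mathcal L:=(I-\Gamma q)^{-1}$ exists and is holomorphic in the open first quadrant and near $\cI$. It is bounded on a small neighbourhood $\cU$ of $\cI$. We have
\begin{equation}\label{construction}
V^t=\mathcal LU^i,\qquad G(\cdot,y)=\mathcal L\,\Gamma^\omega(\cdot,y)=\Gamma^\omega(\cdot,y)+\mathcal L\,\Gamma q\,\Gamma^\omega(\cdot,y).
\end{equation}
The iterated kernel $\Gamma q\,\Gamma^\omega$ is continuous, so $R$ is continuous and $|G|\lesssim|x-y|^{-1}$. The identity $\mathcal L\Gamma=\Gamma(I-q\Gamma)^{-1}$ gives $G(x,y)^\top=G(y,x)$.

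Taking the farfield in $x$ of $G(x,\cdot)^\top=\mathcal L\,\Gamma^\omega(\cdot,x)$, we obtain $G^\infty(\hat x,y)^\top=V^t(y,-\hat x)\Pi(\hat x)$. This is \eqref{reciprocity}. For real $\omega$, we have
\[
G-G^*=\mathcal L\big[\Gamma(I-q\Gamma^*)-(I-\Gamma q)\Gamma^*\big]\mathcal L^*=\mathcal L(\Gamma-\Gamma^*)\mathcal L^* ,
\]
which gives \eqref{optical}.

\subsection{Estimation of the singularities}
The equation $V^t=U^i+\Gamma qV^t$ shows that $V^t$ is Lipschitz. From $G=\Gamma^\omega+\Gamma qG$, we get
\begin{equation}\label{gradR}
\nabla_xR(x,y)=\int_\Omega\nabla_x\Gamma^\omega(x,x')\,q(x')\,G(x',y)\,dx'+O(1)=O\big(1+\big|\log|x-y|\big|\big).
\end{equation}
By symmetry, the same bound holds for $\nabla_yR$. This gives the estimate of $\nabla G$. Integrating along segments of length at most $2a$ gives $|R(x,y)-R(z_j,z_j)|\lesssim a|\log a|$ for $x,y\in D_j$.

Finally, suppose that $\rho_0$ is Lipschitz on the ball $|x'-y|<r_0$, with $r_0$ fixed, and let $|x-y|<r_0/2$. Up to bounded terms, the integral in \eqref{gradR} equals
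\[
q(y)\int_{|x'-y|<r_0}\nabla_x\Gamma^0(x,x')\,\Gamma^0(x',y)\,dx' .
\]
The part $|x'-y|<2|x-y|$ is bounded, by scaling. On the remaining annulus, replacing $x$ by $y$ costs at most $C|x-y|\int|x'-y|^{-4}dx'\le C$. The new integrand is odd in $x'-y$, so its integral vanishes. Hence $\nabla R$ is bounded, and one may take $\ell_a=1$. \qed

\begin{thebibliography}{99}

\bibitem{AACKS} A.~Alsaedi, F.~Alzahrani, D.~P. Challa, M.~Kirane, and M.~Sini. Extraction of the index of refraction by embedding multiple small inclusions. \emph{Inverse Problems}, 32(4):045004, 2016.

\bibitem{AGS} A.~Alsenafi, A.~Ghandriche, and M.~Sini. The Foldy--Lax approximation is valid for nearly resonating frequencies. arXiv:2206.10899.

\bibitem{ABG} H.~Ammari, E.~Bretin, J.~Garnier, H.~Kang, H.~Lee, and A.~Wahab. \emph{Mathematical methods in elasticity imaging}. Princeton University Press, 2015.

\bibitem{ACCS} H.~Ammari, D.~P. Challa, A.~P. Choudhury, and M.~Sini. The point-interaction approximation for the fields generated by contrasted bubbles at arbitrary fixed frequencies. \emph{J. Differential Equations}, 267(4):2104--2191, 2019.

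\bibitem{AS} Anjana E.~J. and M.~Sini. The Calder\'on problem with randomly distributed resonant droplets. arXiv:2611.15196.

\bibitem{CGS} D.~P. Challa, D.~Gangadaraiah, and M.~Sini. Extraction of the mass density using only the $\mathtt p$-parts of the elastic fields generated by injected highly dense small inclusions. arXiv:2305.04317. References are to the arXiv version.

\bibitem{CGS2} D.~P. Challa, D.~Gangadaraiah, and M.~Sini. Elastic fields generated by multiple small inclusions with high mass density at nearly resonant frequencies. \emph{J. Math. Anal. Appl.}, 538(2):128442, 2024. arXiv:2401.03784.

\bibitem{DGS} A.~Dabrowski, A.~Ghandriche, and M.~Sini. Mathematical analysis of the acoustic imaging modality using bubbles as contrast agents at nearly resonating frequencies. \emph{Inverse Probl. Imaging}, 15(3):555--597, 2021.

\bibitem{DST} H.~Diao, M.~Sini, and R.~Tang. Elastic Calder\'on problem via resonant hard inclusions: linearisation of the N-D map and density reconstruction. arXiv:2601.11356.

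\bibitem{Duren} P.~L. Duren. \emph{Theory of $H^p$ spaces}. Academic Press, 1970.

\bibitem{Gao} Y.~Gao. A uniform pole-subtracted limiting absorption principle for high-contrast elastic resonator clusters. arXiv:2608.09367.

\bibitem{GS} A.~Ghandriche and M.~Sini. Mathematical analysis of the photo-acoustic imaging modality using resonating dielectric nano-particles: the 2D TM-model. \emph{J. Math. Anal. Appl.}, 506(2):125658, 2022.

\bibitem{Hahner} P.~H\"ahner. A periodic Faddeev-type solution operator. \emph{J. Differential Equations}, 128:300--308, 1996.

\bibitem{Kato} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.}, 162:258--279, 1966.

\bibitem{KLW} H.~Koch, C.-L. Lin, and J.-N. Wang. Doubling inequalities for the Lam\'e system with rough coefficients. \emph{Proc. Amer. Math. Soc.}, 144, 2016. arXiv:1512.05613.

\bibitem{Kup} V.~D. Kupradze, T.~G. Gegelia, M.~O. Basheleishvili, and T.~V. Burchuladze. \emph{Three-dimensional problems of the mathematical theory of elasticity and thermoelasticity}. North-Holland, 1979.

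\bibitem{LSW} D.~Lafontaine, E.~A. Spence, and J.~Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.}, 74:2025--2063, 2021.

\bibitem{LS} L.~Li and M.~Sini. High-contrast transmission resonances for the Lam\'e system. arXiv:2601.10290.

\bibitem{LNUW} C.-L. Lin, G.~Nakamura, G.~Uhlmann, and J.-N. Wang. Quantitative strong unique continuation for the Lam\'e system with less regular coefficients. \emph{Methods Appl. Anal.}, 18, 2011. arXiv:1005.3382.

\end{thebibliography}

\end{document}
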